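# A basis-free proof of the Hilbert series formula for algebras associated to layered graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Retakh, Serconek and Wilson computed the Hilbert series of the algebra $A(\Gamma)$ of a layered graph by counting a basis constructed in earlier work with Gelfand. We prove their formula directly from the defining relations. The proof uses one telescoping identity and two dimension counts. It works over any field and also covers generalized layered graphs.

## 1. Introduction

### The theorem

Let $F$ be a field and let $\Gamma=(V,E)$ be a finite layered graph. Thus each vertex $v$ has a level $|v|\in\mathbb Z_{\ge0}$, and each edge $e\colon v\to w$ satisfies $|w|=|v|-1$. Multiple edges are allowed. As in [RSW1], we assume that there is exactly one vertex $*$ of level $0$ and that every other vertex has an outgoing edge. Write $v>w$ if there is a nonempty directed path from $v$ to $w$.

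Let $T$ be the free associative $F$-algebra on $E$, graded by word length. For a path $\pi=(e_1,\dots,e_m)$ put
$$p_\pi=(1-e_1)\cdots(1-e_m).$$
Let $R$ be the ideal generated by the homogeneous components of all differences $p_\pi-p_{\pi'}$, where $\pi$ and $\pi'$ have the same endpoints. Set
$$A=A(\Gamma)=T/R,\qquad h(t)=\sum_{d\ge0}(\dim A_d)\,t^d .$$
This is the algebra of [GRSW, RSW1], since the degree $j$ component of $p_\pi$ is the coefficient of $\tau^{m-j}$ in $(\tau-e_1)\cdots(\tau-e_m)$.

**Theorem** ([RSW1, Theorem 2]). *We have*
$$h(t)=\frac{1-t}{\,1+\displaystyle\sum_{v_1>\cdots>v_\ell\ge *}(-1)^\ell\,t^{|v_1|-|v_\ell|+1}},$$
*where the sum runs over all nonempty chains in $V$.*

### Previous proofs

The case of the Boolean lattice is due to I. Gelfand, S. Gelfand, Retakh, Serconek and Wilson [GGRSW].

The general proof in [RSW1] is a short enumeration of the basis of Gelfand, Retakh, Serconek and Wilson [GRSW]. Most of the work lies in that basis theorem [GRSW, §§2–4]. Its proof introduces an auxiliary filtration by levels and derives straightening relations. It then proves linear independence by constructing a module recursively and checking the relations on it.

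Later treatments also depend on this basis:

- Retakh and Wilson [RW] extend the formula to generalized layered graphs. They give a short spanning argument, but deduce independence from [GRSW].
- The homological form of the formula in [RSW2] starts from the earlier computation.
- Shelton [S] recovers the Hilbert series from a free resolution over the associated graded algebra. He notes that his proof relies heavily on the basis theorem.

In the Boolean case, Piontkovski [P] gives a Gröbner basis for the associated graded algebra, taking its presentation from [GGRSW]. I know of no earlier proof of the general theorem that avoids the basis theorem.

### What is new

The formula is known; the contribution here is the proof. For each vertex $v$, consider the graded right ideal
$$I(v)=\sum_{e\text{ leaving }v}eA,$$
so that $I(*)=0$. Let $q_v(t)$ be the Hilbert series of $A/I(v)$. We prove directly that
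$$h=\sum_{w\le v}t^{|v|-|w|}\,q_w\qquad\text{for every }v\in V, \tag{A}$$
$$h=1-t+t\sum_{v\in V}q_v. \tag{B}$$
Eliminating the $q_v$ gives the theorem.

Section 2 contains the whole argument and replaces both the basis theorem and its enumeration. It uses no normal words, straightening relations, level filtration, Gröbner bases or homological algebra, and it quotes no results.

Three ingredients are borrowed. Path polynomials are inverted as series already in [GRSW, §2]. The map $D$ below is a derivative in the style of Fox [F]. The final elimination is Möbius inversion, as in [RSW1].

## 2. Proof of the theorem

For a graded space $X$, write $X_{\le d}=\bigoplus_{0\le j\le d}X_j$, which is zero for $d<0$. For each vertex $v$, choose a graded subspace $C(v)$ with
$$A=C(v)\oplus I(v).$$
Its Hilbert series is $q_v$.

We work in the completion $\widehat A=\prod_{d\ge0}A_d$, where every element with constant term $1$ is invertible. All paths $\pi$ from $v$ to $*$ give the same element $p_\pi$ of $A$. Let $g_v\in\widehat A$ be its inverse, with $g_*=1$. Each $g_v$ has constant term $1$. For an edge $e\colon v\to w$ we have $g_v^{-1}=(1-e)g_w^{-1}$, that is,
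$$g_v(1-e)=g_w. \tag{1}$$

**Lemma 1.** *Let $d\ge0$, and let $c_v\in C(v)_{\le d}$ for each $v\in V$. If $s=\sum_v g_vc_v$ vanishes in all degrees $\le d+1$, then every $c_v$ is zero.*

*Proof.* Suppose not. After decreasing $d$, we may assume that some $c_u$ has a nonzero component of degree $d$. Fix this $u$. Put $\varepsilon_u=1$, and $\varepsilon_v=0$ for $v\ne u$. Write $[f]$ for the image of $f\in T$ in $A/I(u)$.

Since $T$ is free, we can define a linear map $D\colon T\to A/I(u)$ by
$$D(1)=0,\qquad D(ef)=(\varepsilon_v-\varepsilon_w)[f]\quad\text{for }e\colon v\to w,\ f\in T.$$
It lowers degree by one. For each vertex $v$, put
$$D_v(f)=D(f)+\varepsilon_v[f].$$

For an edge $e\colon v\to w$ we have $\varepsilon_v[ef]=0$, because either $v\ne u$ or $eA\subseteq I(u)$. Hence
$$D_v\big((1-e)f\big)=D(f)+\varepsilon_v[f]-(\varepsilon_v-\varepsilon_w)[f]=D_w(f).$$
Iterating along a path gives
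$$D_v(p_\pi f)=D_w(f)\qquad\text{for every path $\pi$ from $v$ to $w$.} \tag{2}$$

We claim that $D(R)=0$. The ideal $R$ is spanned by two kinds of elements:

- Elements $ef$ with $e\in E$ and $f\in R$. Here $D(ef)=0$ because $[f]=0$.
- Elements $rf$, where $f$ is a word and $r$ is a homogeneous component of some $p_\pi-p_{\pi'}$. Since $[(p_\pi-p_{\pi'})f]=0$, equation (2) gives $D((p_\pi-p_{\pi'})f)=0$. Separating degrees gives $D(rf)=0$.

So $D$ and $[\,\cdot\,]$ are defined on $A$. Extend both degree by degree to maps from $\widehat A$ to the completion of $A/I(u)$. Equation (2) remains true for $f\in\widehat A$, since each component of either side involves only finitely many components of $f$.

Apply (2) to a path from $v$ to $*$ and to $f=g_vc_v$. This gives $D_*(g_vc_v)=D_v(c_v)$. Summing over $v$, we get
$$D(s)+\varepsilon_*[s]=[c_u]+\sum_v D(c_v).$$
In degree $d$ the left side vanishes, by the hypothesis on $s$. So does each $D(c_v)$, because $c_v\in A_{\le d}$. Hence the degree $d$ component of $c_u$ lies in $C(u)\cap I(u)=0$, a contradiction. ∎

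**Lemma 2.** *Let $d\ge0$.*

*(a) For every vertex $v$,*
$$g_vA_{\le d}=\bigoplus_{w\le v}g_w\,C(w)_{\le d-|v|+|w|}.$$

*(b) The map*
$$\bigoplus_{v\in V}C(v)_{\le d}\longrightarrow A_{\le d+1}$$
*that sends $(c_v)$ to the truncation of $\sum_v g_vc_v$ to degrees $\le d+1$ is bijective.*

*Proof.* (a) By the choice of $C(v)$,
$$A_{\le d}=C(v)_{\le d}+\sum_{e\text{ leaving }v}eA_{\le d-1}
=C(v)_{\le d}+A_{\le d-1}+\sum_{e\text{ leaving }v}(1-e)A_{\le d-1}.$$
Multiplying on the left by $g_v$ and using (1), we obtain
$$g_vA_{\le d}=g_vC(v)_{\le d}+g_vA_{\le d-1}+\sum_{e\colon v\to x}g_xA_{\le d-1}. \tag{3}$$

Now use induction on $d$, for all $v$ at once, starting from the trivial case $d<0$. The first term on the right of (3) is the summand $w=v$ in (a). The last term gives exactly the summands with $w<v$, since $w<v$ if and only if $w\le x$ for some edge $v\to x$. The middle term is contained in the sum of these summands, again by induction. The sum is direct by Lemma 1.

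(b) The map is injective by Lemma 1. By (a), its image contains the truncation of $g_vA_{\le d}$ for every $v$. Taking $v=*$ shows that the image contains $A_{\le d}$. For $e\colon v\to w$ and $a\in A_d$, the image also contains the truncation of
$$g_va-g_wa=g_v\,ea,$$
which is $ea$. These elements span $A_{d+1}$. ∎

**Proof of the theorem.** Multiplication by $g_v$ preserves dimension, so for $d\ge0$ Lemma 2 gives
$$\dim A_{\le d}=\sum_{w\le v}\dim C(w)_{\le d-|v|+|w|},
\qquad
\dim A_{\le d+1}=\sum_{v}\dim C(v)_{\le d}.$$
Multiply these by $t^d$ and $t^{d+1}$ respectively, and sum over $d\ge0$:
$$\frac{h}{1-t}=\sum_{w\le v}\frac{t^{|v|-|w|}q_w}{1-t},
\qquad
\frac{h}{1-t}-1=\sum_v\frac{t\,q_v}{1-t}.$$
These are (A) and (B).

Write (A) as $q_v=h-\sum_{w<v}t^{|v|-|w|}q_w$ and substitute it into itself repeatedly. The result is
$$q_v=h\sum_{v=v_1>\cdots>v_\ell\ge*}(-1)^{\ell-1}\,t^{|v_1|-|v_\ell|}. \tag{4}$$
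Then (B) becomes
$$1-t=h-t\sum_vq_v=h\Big(1+\sum_{v_1>\cdots>v_\ell\ge*}(-1)^\ell\,t^{|v_1|-|v_\ell|+1}\Big).\qquad∎$$

**Remark.** In terms of the Möbius function $\mu$ of $V$, equation (4) says that $A/I(v)$ has Hilbert series
$$h(t)\sum_{w\le v}\mu(w,v)\,t^{|v|-|w|}.$$
This gives an algebraic meaning to the contribution of each vertex to the denominator. For the lattice of subsets of an $n$-element set we get $q_v=(1-t)^{|v|}h$. Then (B) gives $h=(1-t)/(1-t(2-t)^n)$, the formula of [GGRSW].

## 3. Generalized layered graphs

This section is not needed for the theorem. It shows that the same proof gives the extension in [RW, §4].

Allow an edge $e\colon v\to w$ to have any length $l(e)=|v|-|w|\ge1$, and keep the other assumptions on $\Gamma$. The edge $e$ now contributes free generators $a_1(e),\dots,a_{l(e)}(e)$ to $T$, with $\deg a_i(e)=i$. Replace $1-e$ by
$$p_e=1+a_1(e)+\cdots+a_{l(e)}(e)$$
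in the definitions of $p_\pi$ and $R$. Up to signs of the generators, $A=T/R$ is the algebra of [RW].

**Proposition.** *The theorem holds for generalized layered graphs.*

*Proof.* Put $I(v)=\sum_{e\text{ leaving }v}a_{l(e)}(e)A$, and define $C(v)$, $q_v$ and $g_v$ as before. For an edge $e\colon v\to w$, abbreviate $a_i=a_i(e)$ and $l=l(e)$. Equation (1) becomes $g_vp_e=g_w$. Three changes to Section 2 are needed.

*In Lemma 1,* define $D$ by $D(1)=0$ and
$$D(a_1f)=(\varepsilon_w-\varepsilon_v)[f],\qquad D(a_if)=-\varepsilon_v[a_{i-1}f]\quad(2\le i\le l).$$
This map lowers degree by one and kills $a_if$ for $f\in R$. Telescoping gives
$$D_v(p_ef)=D_w(f)+\varepsilon_v[a_lf]=D_w(f).$$
So (2) holds, and the rest of the proof is unchanged.

*In Lemma 2(a),* note that $p_eb\equiv a_lb$ modulo $A_{\le d-1}$ for $b\in A_{\le d-l}$. Therefore
$$A_{\le d}=C(v)_{\le d}+A_{\le d-1}+\sum_{e\text{ leaving }v}p_eA_{\le d-l(e)}.$$
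So (3) holds with $g_xA_{\le d-l(e)}$ in its last term, and the same induction applies.

*In Lemma 2(b),* the space $A_{d+1}$ is spanned by the elements $a_ib$ with $b\in A_{d+1-i}$. Such an element is the truncation of
$$g_v(a_i+\cdots+a_l)b=g_wb-g_v(1+a_1+\cdots+a_{i-1})b,$$
which lies in $g_wA_{\le d}+g_vA_{\le d}$. So the map is again surjective.

Both lemmas hold as stated, and the final count is identical. ∎
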